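\documentclass[11pt]{amsart}
\usepackage[hmargin=3cm,vmargin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\XX}{\mathbf{X}}
\newcommand{\rr}{\mathbf{r}}
\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\begin{document}

\begin{abstract}
The rational cohomology of a Grassmannian is filtered by the subalgebras generated by the first $m$ Chern classes. In 2003, Reiner and Tudose conjectured a formula for the Hilbert series of these subalgebras. We prove their conjecture, together with its analogue for Lagrangian Grassmannians. The proof applies a recursion, similar in form to Hogancamp's for the Khovanov--Rozansky homology of torus knots, to the differential forms on the cohomology ring. It also shows that membership in each subalgebra is detected by a single first order differential equation.
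\end{abstract}

\title{Differential forms and the Reiner--Tudose conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $H$ be the rational cohomology ring of the Grassmannian of $\ell$-planes in $\C^{k+\ell}$. We grade $H$ by half the cohomological degree, which we call the \emph{weight}. Its Hilbert series is the Gaussian binomial coefficient $\qb{k+\ell}{\ell}$ in the variable $q$. Let $R_m\subset H$ be the subalgebra generated by the classes of weight at most $m$. Reiner and Tudose \cite{RT03} were led to this filtration by Hoffman's theorem on graded endomorphisms of $H$ \cite{Hof84}, and they predicted its size.

\begin{conjecture}[Reiner--Tudose]\label{conj:RT}
For all $k,\ell\geq 1$ and $m\geq 0$,
\[
\Hilb(R_m)=1+\sum_{i=1}^m q^i\qb{k}{i}\sum_{j=0}^{\ell-i}q^{j(k-i+1)}\qb{i+j-1}{j}.
\]
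\end{conjecture}

The extreme cases $m=1$ and $m=\min(k,\ell)$ are verified in \cite{RT03}. In between, $R_m$ is not spanned by Schubert classes, and finding its relations is an elimination problem. The authors of \cite{Pol22} recast the conjecture in terms of $k$-conjugation of partitions and proposed a Lagrangian version. We know of no earlier proof of either conjecture. Our main results establish both.

\begin{theorem}\label{thm:G}
Conjecture \ref{conj:RT} holds. In particular, $\dim R_m=\sum_{i=0}^m\binom ki\binom \ell i$.
\end{theorem}

\begin{theorem}\label{thm:L}
Let $H$ be the rational cohomology ring of the Grassmannian of Lagrangian subspaces of $\C^{2n}$. Let $R_m$ be the subalgebra generated by the classes of weight at most $2m-1$, or equivalently at most $2m$. Then
\[
\Hilb(R_m)=1+\sum_{\substack{1\leq i\leq 2m-1\\ i\text{ odd}}}q^i\sum_{j=0}^{n-i}q^{\binom{j+1}2}\qb{i+j}{i}.
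\]
In particular, $\dim R_m=\sum_{i=0}^m\binom{n+1}{2i}$.
\end{theorem}

We obtain these formulas by regarding $H$ as the $a^0$ part of a larger graded object, the algebra of K\"ahler forms on $H$. The Poincar\'e series of that algebra is easy to compute, and a recursion shows that it determines the Hilbert series of every $R_m$.

\subsection{The recursion}
Let $H$ be either of the two rings. It is generated by power sums $y_1,y_2,\dots$ of the Chern roots of the tautological bundle. Here $y_j$ has weight $w_j=j$ for the Grassmannian and $w_j=2j-1$ for the Lagrangian Grassmannian. In both cases $R_m$ is generated by $y_1,\dots,y_m$.

Let $\Omega^r=\Lambda^r_H\Omega^1_{H/\Q}$, graded by weight so that $d$ preserves weights. The word \emph{degree}, applied to a form, always means $r$. Put
\[
\PP(q,a)=\sum_{r\geq 0}a^r\Hilb(\Omega^r),\qquad h_m=\Hilb(R_m/R_{m-1}).
\]

\begin{theorem}\label{thm:recursion}
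An element $u\in H$ lies in $R_m$ if and only if $dy_1\wedge\dots\wedge dy_m\wedge du=0$. Moreover, let
\[
G_m=q^{-w_1-\dots-w_m}\sum_{r\geq 0}a^r\Hilb\big(dy_1\wedge\dots\wedge dy_m\wedge d\Omega^r\big).
\]
These polynomials satisfy
\begin{enumerate}
\item[(R0)] $\PP=1+(1+a)G_0$,
\item[(R1)] $G_{m-1}=h_m+(1+aq^{w_m})G_m$ for $m\geq 1$,
\item[(R2)] $G_m=0$ for $m\gg 0$.
\end{enumerate}
Consequently
\begin{equation}\label{eq:expansion}
\PP(q,a)=1+\sum_{m\geq 1}h_m\,(1+a)(1+aq^{w_1})\cdots(1+aq^{w_{m-1}}).
\end{equation}
\end{theorem}

The $m$-th product in \eqref{eq:expansion} has degree $m$ in $a$. Hence $\PP$ determines all the $h_m$.

\subsection{Combinatorial formulas}
Write $(u;q)_c=\prod_{i=0}^{c-1}(1-uq^i)$, and abbreviate $(q)_c=(q;q)_c$ and $(q^2)_c=(q^2;q^2)_c$.

\begin{theorem}\label{thm:forms}
For the Grassmannian and the Lagrangian Grassmannian respectively, $\Hilb(\Omega^r)$ equals
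\[
q^{\binom{r+1}2}\frac{(q)_{k+\ell-r}}{(q)_r(q)_{k-r}(q)_{\ell-r}}
\qquad\text{and}\qquad
q^{r^2}\frac{(1-q^{n+1})(q^2)_{n-r}}{(q^2)_r(q)_{n+1-2r}}.
\]
These formulas apply for $r\leq\min(k,\ell)$ and for $2r\leq n+1$ respectively. For larger $r$ we have $\Omega^r=0$.
\end{theorem}

Theorems \ref{thm:G} and \ref{thm:L} follow on expanding these series in the form \eqref{eq:expansion}.

\subsection{Auxiliary results}
The recursion depends on the following vanishing theorem, which is where most of the work lies.

\begin{theorem}\label{thm:vanishing}
For each $j\geq 1$, the complex $(\Omega^\bullet,\,dy_j\wedge-)$ is exact in all degrees $r\geq j$.
\end{theorem}

We prove this simultaneously for a family of complexes $\XX_i$, of which $\XX_0$ is the one in the theorem. The complex $\XX_i$ contains a symmetrized block of $i$ double roots. The obstructions to exactness of $\XX_i$ lie in the cohomology of complexes with larger blocks, in degrees where that cohomology vanishes by induction.

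\subsection{Relation to link homology and to earlier work}
This plan resembles Hogancamp's computation \cite{Hog17} of the Khovanov--Rozansky homology of the $(n,nm\pm1)$ torus knots, which builds on \cite{EH19}. There a Catalan polynomial is recovered as the $a^0$ part of a larger invariant. That invariant is placed in a family of complexes containing a symmetrizer on a variable number of strands. Exact triangles move strands into the symmetrizer, the connecting maps vanish for degree reasons, and closing up strands of the symmetrizer produces factors $t^i+a$. In our setting roots replace strands, the $\XX_i$ replace the family of complexes, and the factors appear in (R1), whose form they suggested. No theorem about link homology is used.

The idea that the $a$-grading should be realized by differential forms on a zero-dimensional scheme, with differentials coming from power sums, is taken from the models for torus knot homology in \cite{Gor13,GORS14}. Lemma \ref{lem:wedge} is a form of the description of exterior powers by Laksov and Thorup \cite{LT07}. For $j=1$, the complex in Proposition \ref{prop:universal} is a relative of the alternating multiple point complexes of \cite{GM93}. For the Grassmannian, $\Omega^\bullet$ is a space of parabolic invariants in the superspace coinvariant ring, so the first formula in Theorem \ref{thm:forms} can also be extracted from \cite{MRW25}.

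\subsection{Outline of the paper}
Section \ref{sec:background} fixes presentations of the two rings and collects standard algebra. In \S\ref{sec:complexes} we introduce the $\XX_i$ and prove Theorems \ref{thm:forms} and \ref{thm:vanishing}. Theorem \ref{thm:recursion} is proved in \S\ref{sec:recursion}. In \S\ref{sec:formulas} we solve the recursion and obtain Theorems \ref{thm:G} and \ref{thm:L}.

\section{Background}\label{sec:background}

\subsection{The two rings}
For a generic monic polynomial $D$, let $\Q[D]$ be the polynomial ring on its non-leading coefficients. Let $p_b(D)$ be the $b$-th power sum of its roots. We treat the following two cases together.

\smallskip\noindent\textbf{Case G.}
Assume $\ell\leq k$. This loses nothing, because $H$ and the first formula in Theorem \ref{thm:forms} are symmetric in $k$ and $\ell$. Put $N=k+\ell$. Let $E,F$ be generic monic polynomials of degrees $\ell,k$ in a variable $Z$ of weight $1$. Set
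\[
T=C=\Q[E,F],\qquad f=E,\qquad g=F,\qquad \Pi=EF,\qquad s=\ell,\qquad M=N.
\]

\smallskip\noindent\textbf{Case L.}
Put $N=n+1$. Let $P$ be a generic monic polynomial of degree $N$ in a variable $x$ of weight $1$. Let $Z=x^2$, and write $P=P_0(Z)+xP_1(Z)$. Set
\[
T=\Q[P],\qquad C=T/(P(0)),\qquad \Pi(Z)=(-1)^NP(x)P(-x),\qquad s=\lfloor N/2\rfloor,\qquad M=N-1.
\]
One of $P_0,P_1$ is monic of degree $s$. Call it $f$, and call the other $g$.

\smallskip
In both cases $\Pi$ is monic of degree $N$ in $Z$. Let $I$ be the ideal generated by all $p_b(\Pi)$ with $b\geq1$, or equivalently by the non-leading coefficients of $\Pi$. Borel's presentation of the cohomology ring says that $H=C/I$. In Case L the Chern roots are the roots of $P/x$. We take $y_j=p_j(E)$ in Case G and $y_j=p_{2j-1}(P)$ in Case L.

\subsection{Merging factors}\label{subsec:merge}
Let $D_1,D_2$ be generic monic polynomials of degrees $b,c$, and let $D=D_1D_2$. For $u\in\Q[D_1,D_2]$ define
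\[
\pi(u)=\sum\frac{u}{\prod_{D_1(z)=0,\ D_2(z')=0}(z'-z)},
\]
where the sum is over the ways of distributing the roots of $D$ between $D_1$ and $D_2$. We use the following facts, which are the basis and duality theorems for Grassmann bundles \cite[\S14.6]{Ful98}.
\begin{itemize}
\item The ring $\Q[D_1,D_2]$ is free over $\Q[D]$. A basis is given by the Schur polynomials $s_\lambda$ in the roots of $D_2$, where $\lambda$ has at most $c$ parts, each at most $b$.
\item The map $\pi$ takes values in $\Q[D]$, and the pairing $(u,u')\mapsto\pi(uu')$ is perfect.
\end{itemize}
It is immediate from the formula that $\pi$ is associative. That is, the two ways of merging three consecutive factors give the same map.

\subsection{Exterior powers}
We need Solomon's theorem \cite{Sol63} for the symmetric group. Let $K$ be a $\Q$-algebra and $\OO=K[z_1,\dots,z_t]$. Let $S_t$ permute the $z_v$ together with odd variables $\xi_v$. Then $\varphi\mapsto\sum_v\varphi(z_v)\xi_v$ induces an isomorphism
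\begin{equation}\label{eq:solomon}
\Lambda^\bullet_{\OO^{S_t}}\Big(\OO^{S_t}[Z]\Big/\prod_v(Z-z_v)\Big)\cong\big(\OO\otimes\Lambda(\xi_1,\dots,\xi_t)\big)^{S_t}.
\end{equation}

\begin{lemma}\label{lem:wedge}
Let $K$ be a $\Q$-algebra and $\varphi,\psi\in K[Z]$. Let $D=\prod_{v=1}^r(Z-z_v)$ be generic. The map
\[
b_1\wedge\dots\wedge b_r\ \longmapsto\ \det(b_u(z_v))\Big/\prod_{u<v}(z_v-z_u)
\]
identifies $\Lambda^r_K\big(K[Z]/(\varphi,\psi)\big)$ with the quotient of $K[D]$ by the coefficients of the remainders of $\varphi$ and $\psi$ modulo $D$. Right multiplication by $Z^{j-1}$ becomes $u\mapsto\pi(uz^{j-1})$, where $\pi$ merges $D$ with a new factor $Z-z$.
\end{lemma}

\begin{proof}
The map identifies $\Lambda^r_KK[Z]$ with the symmetric polynomials $K[D]$. Let $J$ be the span of the images of the wedges with $b_1\in\varphi K[Z]$. Multiplication by $p_c(D)$ corresponds to multiplying the $b_u$ by $Z^c$ one at a time and summing, so $J$ is an ideal.

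The map is the restriction of the determinant on the free $K[D]$-module $K[D][Z]/(D)$, with basis $1,\dots,Z^{r-1}$. Therefore $J$ is generated by the coefficients of the remainders of the $Z^c\varphi$. These generate the same ideal as the coefficients of the remainder of $\varphi$. The same holds for $\psi$, which proves the first claim. The second is Laplace expansion along the last row.
\end{proof}

\begin{lemma}\label{lem:oneforms}
There is an isomorphism $\Omega^1\cong H[Z]/(f,g)$ taking $dy_j$ to $w_jZ^{j-1}$.
\end{lemma}

\begin{proof}
In Case G, \eqref{eq:solomon} gives $\Omega^1_T=T[Z]/(E)\oplus T[Z]/(F)$, with $dp_b(\Pi)=b\,(Z^{b-1},Z^{b-1})$. So $\Omega^1$ is the quotient of $H[Z]/(E)\oplus H[Z]/(F)$ by the diagonal image of $H[Z]$. Taking the difference of the two components identifies this quotient with $H[Z]/(E,F)$.

In Case L we have $\Omega^1_T=T[x]/(P)$, with $dp_b(P)=bx^{b-1}$. The differential of the constant term $P(0)$ is $-(P-P(0))/x$. So $\Omega^1$ is the quotient of $H[x]$ by the odd polynomials, the multiples of $P$, and the element $P/x$. Taking even parts identifies it with the quotient of $H[Z]$ by
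\[
P_0H[Z]+ZP_1H[Z]+P_1H=(P_0,P_1).\qedhere
\]
\end{proof}

\section{Some auxiliary complexes and their homology}\label{sec:complexes}

\subsection{The complexes}
Let $\rr=(r_1,\dots,r_c)$ be a sequence of nonnegative integers with sum $|\rr|\leq s$. Take generic monic polynomials $D_1,\dots,D_c$ in $Z$ of degrees $r_1,\dots,r_c$, and let $D$ be their product. Write
\[
E=D\tilde E,\quad F=D\tilde F\quad\text{(Case G)},\qquad\qquad P(x)=D(x^2)\tilde P(x)\quad\text{(Case L)},
\]
where the \emph{cofactors} $\tilde E,\tilde F,\tilde P$ are generic monic polynomials of the appropriate degrees.

Let $T_\rr$ be the polynomial ring on the coefficients of the $D_u$ and of the cofactors. It is a $T$-algebra with $N-|\rr|$ generators. Define $\tilde f,\tilde g,\tilde\Pi$ from the cofactors in the same way that $f,g,\Pi$ were defined. Then
\[
f=D\tilde f,\qquad g=D\tilde g,\qquad \Pi=D^2\tilde\Pi.
\]
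Put $C_\rr=T_\rr\otimes_TC$ and $H_\rr=T_\rr\otimes_TH$. When $|\rr|>s$, all three rings are zero by convention.

There are two operations on these rings. We can \emph{split off} a new factor from the cofactors, which gives a ring map $T_\rr\to T_{\rr,t}$. We can also \emph{merge} two consecutive factors using $\pi$. Both operations are $T$-linear, so they pass to the rings $C_\rr$ and $H_\rr$.

Fix $j\geq1$ for the rest of this section.

\begin{definition}
Let $\theta:T_{\rr,r}\to T_{\rr,r+1}$ be the following map: split off a linear factor $Z-z$, multiply by $z^{j-1}$, and merge $Z-z$ with the preceding factor. For $i\geq0$, let $\XX_i$ be the complex $(H_{i,\bullet},\theta)$.
\end{definition}

Lemma \ref{lem:wedge} gives an isomorphism of $T_\rr$-linear complexes
\begin{equation}\label{eq:wedge}
(T_{\rr,\bullet},\theta)\cong\Big(\Lambda^\bullet_{T_\rr}\big(T_\rr[Z]/(\tilde f,\tilde g)\big),\ -\wedge Z^{j-1}\Big).
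\end{equation}
Exterior powers commute with base change. By Lemma \ref{lem:oneforms}, it follows that $\Omega^r\cong H_r$, with $dy_1\wedge\dots\wedge dy_r$ corresponding to a nonzero constant. Up to nonzero scalars in the differential, $\XX_0$ is the complex of Theorem \ref{thm:vanishing}.

Since the roots of $D$ are double roots of $\Pi$, some of the equations defining $H_\rr$ are redundant. To describe them, let $\tau:C_\rr[Z]\to C_\rr$ be the $C_\rr$-linear map with $\tau(Z^b)=p_{b+1}(\Pi)$.

In Case G put $\Phi_\rr=D\tilde\Pi$. In Case L the constant term of $D\tilde\Pi$ is $\pm D(0)\tilde P(0)^2$. This is a multiple of $P(0)$, so it vanishes in $C_\rr$, and we put $\Phi_\rr=D\tilde\Pi/Z$. In both cases $\Phi_\rr\in C_\rr[Z]$ is monic of degree $M-|\rr|$, and it is unchanged by merging factors. If a new factor $D_{c+1}$ of degree $t$ is split off, then
\begin{equation}\label{eq:Phi}
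\Phi_\rr=D_{c+1}\Phi_{\rr,t}\qquad\text{in }C_{\rr,t}[Z].
\end{equation}

\begin{lemma}\label{lem:regular}
The map $\tau$ kills all multiples of $\Phi_\rr$. The elements $p_1(\Pi),\dots,p_{M-|\rr|}(\Pi)$ form a regular sequence in $C_\rr$ which generates $IC_\rr$.
\end{lemma}

\begin{proof}
Every root of $\Pi$ is a root of $D\tilde\Pi$. Hence the sum of $Z^bD\tilde\Pi$ over the roots of $\Pi$ is zero in $T_\rr$ for all $b\geq0$. This proves the first claim. Since $\Phi_\rr$ is monic, it also expresses every $p_b(\Pi)$ in terms of the first $M-|\rr|$.

The ring $C_\rr$ is a graded polynomial ring or hypersurface ring, of dimension $M-|\rr|$. At a common complex zero of the $p_b(\Pi)$ we have $\Pi=Z^N$, so all roots of all factors vanish. The listed elements are therefore a homogeneous system of parameters in a Cohen--Macaulay ring, and hence a regular sequence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:forms}]
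We have $\Hilb(\Omega^r)=q^{w_1+\dots+w_r}\Hilb(H_r)$, and $H_r$ is a complete intersection by Lemma \ref{lem:regular}.

In Case G its generators have weights $1,\dots,r$; $1,\dots,\ell-r$; and $1,\dots,k-r$. Its relations have weights $1,\dots,N-r$.

In Case L its generators have weights $2,4,\dots,2r$ and $1,\dots,N-2r$. Its relations have weights $N$ and $2,4,\dots,2(n-r)$. The formulas follow.
\end{proof}

\subsection{Relations I: before imposing the equations}

\begin{proposition}\label{prop:universal}
The complexes $(T_{i,\bullet},\theta)$ and $(C_{i,\bullet},\theta)$ are exact in all degrees $r\geq j$.
\end{proposition}

\begin{proof}
In Case L the element $P(0)$ is a nonzerodivisor on each $T_{i,r}$. So the claim for $C$ follows from the claim for $T$ by a long exact sequence.

Let $t=s-i$, which we may assume is positive. The $t$ non-leading coefficients of $\tilde f$ and the $t$ lowest coefficients of $\tilde g$ are distinct generators of the polynomial ring $T_i$. Let $\OO$ be the polynomial ring obtained by replacing the coefficients of $\tilde f$ with its roots $z_1,\dots,z_t$. Thus $\OO^{S_t}=T_i$.

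For $\varphi,\psi\in T_i[Z]$, consider the $S_t$-equivariant complex
\[
\DD(\varphi,\psi)=\big(\OO\otimes\Lambda(\xi_1,\dots,\xi_t)\big)\big/\big(\varphi(z_1)\xi_1,\dots,\varphi(z_t)\xi_t\big)
=\bigoplus_{S\subset\{1,\dots,t\}}\OO/(\varphi(z_v):v\in S)\cdot\xi_S.
\]
Its differential is multiplication by $\sum_v\psi(z_v)\xi_v$.

\smallskip\noindent\textbf{Step 1.} Up to the signs of the differentials, $\DD(\tilde g,Z^{j-1})^{S_t}$ is $(T_{i,\bullet},\theta)$.

By \eqref{eq:solomon} and \eqref{eq:wedge}, it is enough to identify the invariant part of the ideal $(\tilde g(z_v)\xi_v)_v$. This part is spanned by the symmetrizations of elements $\tilde g(z_1)\xi_1\eta$, where $\eta$ is invariant under the stabilizer $S_{t-1}$ of $1$. By Solomon's theorem for $S_{t-1}$, such an $\eta$ is a polynomial in $z_1$ and $\xi_1$ with $S_t$-invariant coefficients. So the invariant part is generated by the elements $\sum_vz_v^b\tilde g(z_v)\xi_v$. These correspond to the multiples of $\tilde g$, as required.

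\smallskip\noindent\textbf{Step 2.} The complexes $\DD(\tilde g,Z^{j-1})$ and $\DD(Z^{j-1},\tilde g)$ have isomorphic cohomology as representations of $S_t$.

First, $\tilde g(z_1),\dots,\tilde g(z_t)$ is a regular sequence, and so is each subsequence. Indeed, the locus where the $z_v$ take exactly $c$ distinct values has codimension $t-c$. On this locus the equations impose $c$ independent affine linear conditions on the coefficients of $\tilde g$. Their zero set thus has codimension $t$.

Let $K$ be the tensor product over $v$ of the two-term complexes
\[
\OO\alpha_v\oplus\OO\beta_v\longrightarrow\OO\xi_v,\qquad \alpha_v\mapsto z_v^{j-1}\xi_v,\quad \beta_v\mapsto\tilde g(z_v)\xi_v,
\]
placed in degrees $0$ and $1$. Setting $\alpha_v=1$ and $\beta_v=0$ gives an equivariant chain map $K\to\DD(\tilde g,Z^{j-1})$. Filter $K$ by the number of $\alpha$'s, and filter the target by $t-|S|$. The associated graded map is the direct sum, over subsets $S$, of the augmentations of the Koszul complexes on $(\tilde g(z_v))_{v\in S}$. Hence the map is a quasi-isomorphism.

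Exchanging the roles of $\alpha$ and $\beta$ gives a quasi-isomorphism $K\to\DD(Z^{j-1},\tilde g)$ in the same way. Here we use that the $z_v^{j-1}$ form a regular sequence when $j>1$ and are units when $j=1$.

\smallskip\noindent\textbf{Step 3.} The invariants of $\DD(Z^{j-1},\tilde g)$ vanish in degrees $r\geq j$.

In degree $r$ they embed in the $S_r$-alternating part of $\OO/(z_1^{j-1},\dots,z_r^{j-1})$. That part is the tensor product of $\Lambda^r\big(\Q[z]/(z^{j-1})\big)$ with a polynomial ring, and it is zero for $r>j-1$.
\end{proof}

\subsection{Relations II: enlarging the block}
Fix $i\leq s$, and let $U\subset\Q[Z]$ be the space of polynomials of degree less than $M-i$. The map $\tau$ makes $\Lambda^\bullet U\otimes C_{i,r}$ into the Koszul complex of $p_1(\Pi),\dots,p_{M-i}(\Pi)$. Let $\mathcal H_b^r$ be its $b$-th homology. Since $\theta$ is $T$-linear, it makes each $\mathcal H_b^\bullet$ into a complex. By Lemma \ref{lem:regular} we have $\mathcal H_0^\bullet=\XX_i$.

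The higher homology comes from the redundant equations. The next result says that it amounts to moving $b$ more roots into the block.

\begin{proposition}\label{prop:block}
The complex $\mathcal H_b^\bullet$ is a direct sum of copies of $\XX_{i+b}$, with $\XX_{i+b}^{r-b}$ placed in degree $r$.
\end{proposition}

\begin{proof}
Suppose $i+r\leq s$, and write $\Phi=\Phi_{i,r}$. The module $U\otimes C_{i,r}$ has a basis consisting of the $Z^c$ with $c<M-i-r$ and the $Z^c\Phi$ with $c<r$. By Lemma \ref{lem:regular}, $\tau$ sends the first group to a regular sequence generating $IC_{i,r}$, and it kills the second group. If $W_r$ is the span of the second group, then
\begin{equation}\label{eq:koszul}
\mathcal H^r_b=\Lambda^bW_r/I\Lambda^bW_r.
\end{equation}
In particular $\mathcal H_b^r=0$ for $r<b$.

For $r\geq b$, define
\[
\kappa=\Phi_{i,b}\wedge Z\Phi_{i,b}\wedge\dots\wedge Z^{b-1}\Phi_{i,b}\in\Lambda^bU\otimes C_{i,b},
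\]
\[
\sigma:C_{i,b,r-b}\to\Lambda^bU\otimes C_{i,r},\qquad\sigma(u)=\pi(u\kappa),
\]
where $\pi$ merges the last two factors $D_2$ and $D_3$. We claim that $\sigma$ is an isomorphism onto $\Lambda^bW_r$.

By \eqref{eq:Phi} we have $\Phi_{i,b}=D_3\Phi$. So the coordinates of $\kappa$, in the basis of wedges of the $Z^c\Phi$, are the maximal minors of the $b\times r$ matrix whose rows are the coefficients of $D_3,ZD_3,\dots,Z^{b-1}D_3$. By the dual Jacobi--Trudi formula, these minors are, up to sign, the Schur polynomials $s_\lambda$ in the roots of $D_3$. Here $\lambda$ runs through the partitions with at most $r-b$ parts, each at most $b$. The coordinates of $\sigma(u)$ are therefore $\pm\pi(us_\lambda)$. By \S\ref{subsec:merge}, these $s_\lambda$ form a basis of $C_{i,b,r-b}$ over $C_{i,r}$, and the pairing is perfect. This proves the claim.

Next, $\theta\sigma=\sigma\theta$. Both composites are computed by sending $u$ to $u\kappa z^{j-1}\in\Lambda^bU\otimes C_{i,b,r-b,1}$ and then merging the last three factors. They differ only in the order of merging, and $\pi$ is associative.

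Reducing modulo $I$ and using \eqref{eq:koszul}, we obtain an isomorphism of complexes $\mathcal H_b^\bullet\cong(H_{i,b,\bullet-b},\theta)$. Finally,
\[
(H_{i,b,\bullet},\theta)=H_{i,b}\otimes_{H_{i+b}}\XX_{i+b},
\]
and $H_{i,b}$ is free over $H_{i+b}$ by \S\ref{subsec:merge}.
\end{proof}

\subsection{The homologies}
Theorem \ref{thm:vanishing} is the case $i=0$ of the following.

\begin{theorem}\label{thm:family}
For every $i\geq0$, the complex $\XX_i$ is exact in all degrees $r\geq j$.
\end{theorem}

\begin{proof}
We use descending induction on $i$, starting from $\XX_i=0$ for $i>s$. Consider the bounded double complex with $\Lambda^bU\otimes C_{i,r}$ in bidegree $(r,-b)$, whose differentials are $\theta$ and the Koszul differential. By Proposition \ref{prop:universal}, its $\theta$-cohomology lies in bidegrees with $r<j$. So the total complex has no cohomology in degrees $\geq j$.

Taking Koszul homology first gives a spectral sequence with $E_2^{r,-b}=H^r(\mathcal H_b^\bullet)$. By Proposition \ref{prop:block} and the induction hypothesis,
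\[
E_2^{r,-b}=0\qquad\text{whenever $b\geq1$ and $r-b\geq j$.}
\]
Now let $r\geq j$. No differential from the second page onward enters bidegree $(r,0)$. Those which leave it land in bidegrees $(r+b+1,-b)$ with $b\geq1$, where the terms vanish. Hence $H^r(\XX_i)=E_2^{r,0}=E_\infty^{r,0}=0$.
\end{proof}

\section{The recursion}\label{sec:recursion}

Let $\theta_j$ denote left multiplication by $dy_j$ on $\Omega^\bullet$. The operators $d,\theta_1,\theta_2,\dots$ anticommute and square to zero. They have weights $0<w_1<w_2<\cdots$.

The operator $\theta_j$ is exact in degrees $\geq j$ by Theorem \ref{thm:vanishing}. If $\iota$ is contraction with the Euler derivation of $H$, then $d\iota+\iota d$ is multiplication by the weight. So $d$ is exact in degrees $\geq1$, and its kernel on $H$ is $\Q$.

\subsection{Joint kernels}

\begin{lemma}\label{lem:joint}
Let $\phi_1,\dots,\phi_m$ be anticommuting square-zero operators on $\Omega^\bullet$, of degree one and of strictly increasing weights. Let $r\geq m$, and suppose that each $\phi_i$ is exact in degrees $\geq r-m+i$. Then every $r$-form killed by all the $\phi_i$ lies in $\phi_1\cdots\phi_m\Omega^{r-m}$.
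\end{lemma}

\begin{proof}
The case $m=1$ is the hypothesis. For $m\geq2$, we use induction on $m$ and then on the weight of a homogeneous form $\omega$ in the joint kernel. Put $\psi=\phi_1\cdots\phi_{m-2}$.

The lemma for $\phi_1,\dots,\phi_{m-2},\phi_m$ in degree $r$ gives $\omega=\psi\phi_m\eta$ with $\eta$ homogeneous. The $r$-form $\omega'=\psi\phi_{m-1}\eta$ has lower weight than $\omega$. It is killed by all the $\phi_i$, because $\phi_m\omega'=\pm\phi_{m-1}\omega=0$. Hence $\omega'=\psi\phi_{m-1}\phi_m\zeta$ for some $\zeta$.

Put $\eta'=\eta-\phi_m\zeta$. The $(r-1)$-form $\psi\eta'$ is killed by $\phi_1,\dots,\phi_{m-1}$. The lemma for these operators in degree $r-1$ gives $\psi\eta'=\psi\phi_{m-1}\zeta'$. Therefore
\[
\omega=\psi\phi_m\eta'=\pm\psi\phi_{m-1}\phi_m\zeta'.\qedhere
\]
\end{proof}

The lemma applies to $\theta_1,\dots,\theta_m$ in degrees $\geq m$, and to $d,\theta_1,\dots,\theta_m$ in degrees $\geq m+1$.

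\subsection{The subalgebras}

\begin{proposition}\label{prop:criterion}
The kernel of $\theta_1\cdots\theta_md:H\to\Omega^{m+1}$ is $R_m$.
\end{proposition}

\begin{proof}
The kernel contains $R_m$ by the chain rule, and the case $m=0$ was noted above. For the reverse inclusion we use induction on $m$ and then on the weight of a homogeneous element $u$ of the kernel.

The $m$-form $\eta=\theta_1\cdots\theta_{m-1}du$ is killed by $\theta_1,\dots,\theta_m$. By Lemma \ref{lem:joint} we can write $\eta=\theta_1\cdots\theta_mv$, where $v\in H$ has lower weight than $u$. Since $d\eta=0$, the element $v$ is again in the kernel. So $v$ is a polynomial in $y_1,\dots,y_m$.

Integrate this polynomial with respect to $y_m$. The result $u'\in R_m$ satisfies $\theta_1\cdots\theta_{m-1}du'=\eta$. By induction on $m$ we conclude that $u-u'\in R_{m-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:recursion}]
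The first assertion is Proposition \ref{prop:criterion}. Relation (R0) expresses the exactness of $d$, and (R2) holds because $\Omega^r=0$ for $r>s$.

For (R1), let $V_m^r=\theta_1\cdots\theta_md\,\Omega^r\subset\Omega^{r+m+1}$. By Lemma \ref{lem:joint}, this is the joint kernel of $d,\theta_1,\dots,\theta_m$ in that degree. So for $r\geq0$ there are short exact sequences
\[
0\longrightarrow V_m^r\longrightarrow V_{m-1}^{r+1}\xrightarrow{\ \theta_m\ }V_m^{r+1}\longrightarrow0.
\]
Since $\theta_m$ has weight $w_m$, these give (R1) in positive degrees in $a$. By Proposition \ref{prop:criterion} we have $G_m|_{a=0}=\Hilb(H/R_m)$, which gives (R1) at $a=0$. Iterating (R1) yields \eqref{eq:expansion}.
\end{proof}

\section{Combinatorial formulas}\label{sec:formulas}

It remains to expand the series of Theorem \ref{thm:forms} in the form \eqref{eq:expansion}. We use only the $q$-binomial theorem and the $q$-Chu--Vandermonde sum \cite[Chapter 1]{GR04}.

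\subsection{Summation formula for Grassmannians}

\begin{proof}[Proof of Theorem \ref{thm:G}]
By Theorem \ref{thm:forms}, for all $k$ and $\ell$ we have
\[
\PP=\PP_{k,\ell}=\sum_{r=0}^k a^rq^{\binom{r+1}2}\qb kr\qb{k+\ell-r}{k}.
\]
The $q$-binomial theorem gives
\[
\sum_{\ell\geq0}\PP_{k,\ell}\,x^\ell=\frac{(-aqx;q)_k}{(x;q)_{k+1}}.
\]
One form of the $q$-Chu--Vandermonde sum is $(uv;q)_k=\sum_m\qb kmv^m(u;q)_m(v;q)_{k-m}$. With $u=-a$ and $v=qx$ it yields
\[
\sum_{\ell\geq0}\PP_{k,\ell}\,x^\ell=\sum_{m=0}^k(-a;q)_m\,q^m\qb km\frac{x^m}{(1-x)(q^{k-m+1}x;q)_m}.
\]
Here $(-a;q)_m$ is the $m$-th product in \eqref{eq:expansion}. Taking the coefficient of $x^\ell$ gives
\[
h_m=q^m\qb km\sum_{j=0}^{\ell-m}q^{j(k-m+1)}\qb{m+j-1}{j},
\]
which is the conjectured formula. At $q=1$ it equals $\binom km\binom\ell m$.
\end{proof}

\subsection{Summation formula for Lagrangian Grassmannians}
Let $\omega_{n,r}$ be the second expression in Theorem \ref{thm:forms}, taken to be zero for $2r>n+1$. Put $\PP_n=\sum_r\omega_{n,r}a^r$, so that $\PP_0=1$. Define
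\[
\beta_{n,r}=q^{n+r^2}\frac{(q^2)_{n-1-r}}{(q^2)_r(q)_{n-1-2r}}\qquad(0\leq 2r\leq n-1),
\]
and set $\beta_{n,r}=0$ for all other $r$.

\begin{lemma}\label{lem:difference}
For $n\geq1$ we have $\PP_n-\PP_{n-1}=(1+a)\sum_r\beta_{n,r}a^r$.
\end{lemma}

\begin{proof}
For $n=1$ both sides equal $q(1+a)$. For $n\geq2$ and $0\leq2r\leq n+1$, we must check that $\omega_{n,r}-\omega_{n-1,r}=\beta_{n,r}+\beta_{n,r-1}$. After division by $q^{r^2}(q^2)_{n-1-r}/\big((q^2)_r(q)_{n+1-2r}\big)$, this reads
\begin{multline*}
(1-q^{n+1})(1-q^{2n-2r})-(1-q^n)(1-q^{n+1-2r})\\
=q^n(1-q^{n-2r})(1-q^{n+1-2r})+q^{n+1-2r}(1-q^{2n-2r})(1-q^{2r}).
\end{multline*}
Expanding both sides confirms it.
\end{proof}

\begin{lemma}\label{lem:beta}
We have
\[
\sum_r\beta_{n,r}a^r=\sum_{c\geq0}q^{n+\binom{n-1-2c}2}\qb{n}{2c+1}(-aq;q^2)_c.
\]
\end{lemma}

\begin{proof}
The coefficient of $a^r$ in $(-aq;q^2)_c$ is $q^{r^2}\qb cr_{q^2}$. Put $L=n-1-2r$, which we may assume is nonnegative, and write $c=r+u$. The coefficient of $a^r$ on the right side is then
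\[
\frac{q^{n+r^2+\binom L2}\,(q)_n}{(q)_L\,(q^2)_r\,(q;q^2)_{r+1}}\ \sum_{u\geq0}\frac{(q^{-L};q^2)_u\,(q^{1-L};q^2)_u}{(q^{2r+3};q^2)_u\,(q^2)_u}\,q^{2u}.
\]
Let $t=\lfloor L/2\rfloor$. The two numerator parameters are $q^{-2t}$ and $q^{1-2(L-t)}$. By the $q$-Chu--Vandermonde sum in base $q^2$, the sum over $u$ equals
\[
q^{-\binom L2}\,\frac{(q^2)_{r+L}}{(q^2)_{r+L-t}\,(q^{2r+3};q^2)_t}.
\]
Since $(q)_n=(q^2)_{r+L-t}\,(q;q^2)_{r+t+1}$ and $r+L=n-1-r$, the whole expression is $\beta_{n,r}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:L}]
The $m$-th product in \eqref{eq:expansion} is now $(1+a)(-aq;q^2)_{m-1}$. Put $i=2m-1$. Summing Lemma \ref{lem:difference} over the values $1,\dots,n$ and applying Lemma \ref{lem:beta} gives
\[
h_m=\sum_{n'=i}^nq^{n'+\binom{n'-i}2}\qb{n'}{i}=q^i\sum_{j=0}^{n-i}q^{\binom{j+1}2}\qb{i+j}{i}.
\]
At $q=1$ this equals $\binom{n+1}{2m}$.
\end{proof}

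\subsection{A special case}

\begin{example}
For $k=\ell=2$, Theorem \ref{thm:forms} gives
\begin{align*}
\PP&=(1+q+2q^2+q^3+q^4)+a(q+2q^2+2q^3+q^4)+a^2q^3\\
&=1+(q+q^2+q^3+q^4)(1+a)+q^2(1+a)(1+aq).
\end{align*}
Thus $R_1/R_0$ is spanned by four powers of the first Chern class, and $R_2/R_1$ is one-dimensional of weight $2$.
\end{example}

\begin{remark}
The paper \cite{Pol22} also proposes two explicit bases of $R_m$ for the Grassmannian, made of products of complete symmetric functions and of $k$-Schur functions. Theorem \ref{thm:G} shows that these sets have the right number of elements in each weight. We do not prove that they are linearly independent.
\end{remark}

\begin{thebibliography}{GORS14}

\bibitem[EH19]{EH19} B.~Elias and M.~Hogancamp, \emph{On the computation of torus link homology}, Compos. Math. \textbf{155} (2019), 164--205.

\bibitem[Ful98]{Ful98} W.~Fulton, \emph{Intersection theory}, 2nd ed., Springer, 1998.

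\bibitem[GM93]{GM93} V.~Goryunov and D.~Mond, \emph{Vanishing cohomology of singularities of mappings}, Compos. Math. \textbf{89} (1993), 45--80.

\bibitem[Gor13]{Gor13} E.~Gorsky, \emph{Arc spaces and DAHA representations}, Selecta Math. \textbf{19} (2013), 125--140.

\bibitem[GORS14]{GORS14} E.~Gorsky, A.~Oblomkov, J.~Rasmussen, and V.~Shende, \emph{Torus knots and the rational DAHA}, Duke Math. J. \textbf{163} (2014), 2709--2794.

\bibitem[GR04]{GR04} G.~Gasper and M.~Rahman, \emph{Basic hypergeometric series}, 2nd ed., Cambridge University Press, 2004.

\bibitem[Hof84]{Hof84} M.~Hoffman, \emph{Endomorphisms of the cohomology of complex Grassmannians}, Trans. Amer. Math. Soc. \textbf{281} (1984), 745--760.

\bibitem[Hog17]{Hog17} M.~Hogancamp, \emph{Khovanov--Rozansky homology and higher Catalan sequences}, arXiv:1704.01562.

\bibitem[LT07]{LT07} D.~Laksov and A.~Thorup, \emph{A determinantal formula for the exterior powers of the polynomial ring}, Indiana Univ. Math. J. \textbf{56} (2007), 825--845.

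\bibitem[MRW25]{MRW25} S.~Murai, B.~Rhoades, and A.~Wilson, \emph{A proof of the Fields conjectures}, preprint, 2025.

\bibitem[Pol22]{Pol22} The 2020 Polymath Jr.\ ``$q$-binomials and the Grassmannian'' group, \emph{Filtering cohomology of ordinary and Lagrangian Grassmannians}, Involve \textbf{15} (2022).

\bibitem[RT03]{RT03} V.~Reiner and G.~Tudose, \emph{Conjectures on the cohomology of the Grassmannian}, arXiv:math/0309281.

\bibitem[Sol63]{Sol63} L.~Solomon, \emph{Invariants of finite reflection groups}, Nagoya Math. J. \textbf{22} (1963), 57--64.

\end{thebibliography}

\end{document}
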